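\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbb}
\newcommand{\g}{\mf g}
\newcommand{\h}{\mf h}
\newcommand{\A}{\mb A}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\Spin}{{\rm Spin}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\id}{{\rm id}}
\newcommand{\para}[1]{\par\smallskip\noindent{\bf #1.}\quad}

\begin{document}
\title{Zassenhaus varieties of Lie algebras in large characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an arbitrary finite dimensional Lie algebra $\g$ over an algebraically closed field whose characteristic is large compared with $\dim\g$. We show that the centre of the enveloping algebra $U(\g)$ has a rational field of fractions, and that the same is true of the algebra $S(\g)^\g$. This answers a question of J.~Alev for all Lie algebras in large characteristic. For $\mf{gl}_n$ and $\mf{sl}_n$ the question was answered by Premet and Tange, and for reductive Lie algebras under the standard hypotheses by Tange.
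\end{abstract}
\maketitle

\section{Introduction}

Throughout, $\g$ is a finite dimensional Lie algebra and $K$ is an algebraically closed field of characteristic $p>0$. If $\g$ is defined over $K$, then the centre $Z$ of $U(\g)$ is a normal affine domain of dimension $\dim\g$; see \cite{Za}. Its maximal spectrum $\mc Z$ is the {\it Zassenhaus variety} of $\g$. We write $\mc Q(\g)$ for the field of fractions of $Z$ and $Q(\g)=K(\g^*)^\g$ for that of $S(\g)^\g$. The following question is recorded in \cite{PT} for Lie algebras of reductive groups, but it makes sense for every $\g$.

\smallskip\noindent
{\bf Question} (J.~Alev). {\it Is $\mc Q(\g)$ purely transcendental over $K$?}
\smallskip

Premet and Tange \cite{PT} gave a positive answer for $\mf{gl}_n$, and for $\mf{sl}_n$ with $p\nmid n$. They also proved that $Z$ is factorial in these cases. Tange \cite{Ta} extended both results to reductive groups satisfying the standard hypotheses, and his theorem was used in Premet's work on the Gelfand--Kirillov conjecture \cite{Pr}. Recently Shu and Zeng \cite{SZ} proved rationality for finite $W$-algebras. These results rest on explicit descriptions of the centre, which are not available for a general Lie algebra.

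Factoriality does not extend to all Lie algebras. If $\g$ has a basis $h,e,f$ with $[h,e]=e$, $[h,f]=-f$ and $[e,f]=0$, then $Z=K[h^p-h,e^p,f^p,ef]$ is not factorial for any $p$. Our main result is that rationality does extend.

\smallskip\noindent
{\bf Theorem.} {\it For every $n$ there is an integer $p_0(n)$ with the following property. If $\g$ is any $n$-dimensional Lie algebra over an algebraically closed field $K$ of characteristic $p>p_0(n)$, then $\mc Q(\g)$ and $Q(\g)$ are both $K$-isomorphic to $K(X_1,\ldots,X_n)$.}
\smallskip

Here $\g$ need not be restricted or algebraic, and no variables have to be adjoined. The proof does not give an explicit value for $p_0(n)$. Some condition on $p$ is to be expected: for semidirect products the question is tied to Noether's problem for infinitesimal group schemes, which has a negative answer in general \cite{EV}.

In Section~4 we reduce to perfect Lie algebras and show that $\mc Q(\g)\cong Q(\g)$ for them. This develops Tange's idea of untwisting the Artin--Schreier map on a torus. It also uses solvable polarisations and reduction from characteristic zero, as in the work of Martin, Stewart, Topley and Tikaradze \cite{MST}. It then remains to compare $\g^*$ with its quotient by a Frobenius kernel. The difficulty lies in the maximal torus of the generic stabiliser, which need not be a rational variety. In Section~3 we restrict the Galois action on this torus, using the index of \cite{AVE} and the castling transform of \cite{SK}. Section~5 completes the proof.

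\section{Preliminaries}

\para{2.1}
We write $X\sim Y$ for birational equivalence. We say that $X$ is {\it rational over} $Y$ if its function field is purely transcendental over that of $Y$. If a group scheme $\Gamma$ acts on an irreducible variety $X$, then $X/\Gamma$ denotes a variety with function field $K(X)^\Gamma$. We pass to invariant dense open subsets without comment.

The Frobenius twist and the first Frobenius kernel of $G$ are denoted by $G^{(1)}$ and $G_{(1)}$. Thus $K(X/G_{(1)})=K(X)^{\Lie G}$. For a subgroup $N$ of $G$ and an $N$-variety $Y$ we have
$$(G\times^NY)/G_{(1)}\,\sim\,(G^{(1)}\times Y)/N\,\sim\, G^{(1)}\times^{N^{(1)}}(Y/N_{(1)}).$$
By {\it Rosenlicht's theorem} we mean the following fact: if a connected solvable linear algebraic group $B$ acts on $X$ over an algebraically closed field, then $X$ is rational over $X/B$; see \cite{Po}. Our first lemma is a variant of the no-name lemma.

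\begin{lem}\label{bundle}
Let $Y\to X$ be a $\Gamma$-equivariant affine bundle. Suppose that the scheme-theoretic stabiliser of the generic point of $X$ acts unipotently on the affine functions on the fibre. Then $Y/\Gamma$ is rational over $X/\Gamma$.
\end{lem}
\begin{proof}
Filter the space of affine functions on the generic fibre by starting with the constants and repeatedly taking invariants of the stabiliser in the quotient. This gives an exhaustive filtration by $\Gamma$-subbundles. The stabiliser acts trivially on the successive quotients. Since $[X/\Gamma]$ is generically a gerbe over $X/\Gamma$, these quotients descend to $K(X)^\Gamma$.

Hence there are fibre coordinates $y_1,\ldots,y_m$ such that $\Gamma$ changes $y_i$ only by an element of $K(X)(y_1,\ldots,y_{i-1})$. The translations of $y_i$ commute with $\Gamma$ on $K(X)(y_1,\ldots,y_i)$. Now apply Rosenlicht's theorem for each $i$.
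\end{proof}

\para{2.2}
If the main theorem fails in dimension $n$, there are counterexamples over fields $K_i$, $i\in\mb N$, whose characteristics tend to infinity. Let $\mb K$ be a nonprincipal ultraproduct of the $K_i$. It is an uncountable algebraically closed field of characteristic zero, and the structure constants of the counterexamples define a Lie algebra over $\mb K$.

Any finite collection of varieties, groups and morphisms over $\mb K$ is defined over a finitely generated subring. The inclusion of this subring is induced by homomorphisms to $K_i$ for almost all $i$, in the sense of the ultrafilter. We call the resulting objects over $K=K_i$ {\it specialisations} and keep their names. Assertions about specialisations are always meant for almost all $i$.

Constructible properties persist under specialisation. In particular, birational maps and rational quotients specialise, generic stabilisers remain smooth with the same structure, and $p$ is prime to any given positive integer. If a statement holds for the specialisations of every $x\in X(\mb K)$, then it holds for all $x\in X(K)$. Indeed, a choice of bad points over the $K_i$ would define a point over $\mb K$.

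It therefore suffices to prove that $\mc Q(\g)$ and $Q(\g)$ are rational for the specialisations of any Lie algebra $\g$ over $\mb K$.

\para{2.3}
We will use repeatedly that $H^1(F,T)$ is killed by $w$ when the $F$-torus $T$ splits over a Galois extension of degree dividing $w$. The reduction to a finite group in the next proof is taken from \cite{CGR}.

\begin{lem}\label{frob}
Let $M$ be an algebraic group over $\overline{\mb F}_p$ with $M^\circ$ reductive and with maximal torus $T$. Suppose that $w=|N_M(T)/T|$ is prime to $p$. Then every bijective endomorphism $\phi$ of $M$ acts bijectively on $H^1(F,M)$ for every field $F\supseteq\overline{\mb F}_p$.
\end{lem}
\begin{proof}
Every torsor reduces to $N=N_M(T)$, because the twisted group has a maximal $F$-torus. The class of the extension $N$ of $N/T$ is killed by $w$. So there is a finite subgroup $\Gamma_0$ with $\Gamma_0T=N$ and $\Gamma_0\cap T=T[w]$. Put $\Gamma=\Gamma_0T[w^2]$.

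For an $N$-torsor $\xi$, the variety $\xi/\Gamma_0$ is a torsor under a twist of $T/T[w]$, and $\xi/\Gamma$ is its $w$th multiple. Hence $\xi/\Gamma$ has an $F$-point, and $\xi$ reduces to $\Gamma$. For suitable $q$ the map $\phi$ permutes the finite set $M(\mb F_q)\supseteq\Gamma$. So a power of $\phi$ fixes $\Gamma$ pointwise, and this power acts trivially on $H^1(F,M)$.
\end{proof}

\begin{lem}\label{torus}
Let $F$ be a field of characteristic $p$, and let $T$ be an $F$-rational torus of dimension $d$ split by a Galois extension of degree prime to $p$. If $T$ acts on $Y$ and $T_{(1)}$ acts generically freely, then $Y/T_{(1)}\times\A^d\sim Y\times\A^d$ over $F$.
\end{lem}
\begin{proof}
We have $(Y\times T)/T_{(1)}\cong Y\times T/T_{(1)}\cong Y\times T$. The generic fibre of this variety over $Y/T_{(1)}$ is a $T$-torsor induced from $T_{(1)}$. Its class is killed by $p$ and by an integer prime to $p$, so it is trivial.
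\end{proof}

\para{2.4}
When the generic stabiliser contains no torus, the quotient by the Frobenius kernel has the same birational type as the original variety.

\begin{lem}\label{unip}
Let a connected linear algebraic group $G$ act on $X$ over $\mb K$, with $G_x^\circ$ unipotent for generic $x$. Then $X/G_{(1)}\sim X$ after specialisation.
\end{lem}
\begin{proof}
1. By \cite{BT} there is a parabolic subgroup, canonically attached to $G_x^\circ$, which contains $G_x$ and has $G_x^\circ$ in its unipotent radical. This gives an equivariant rational map $X\dashrightarrow G/P$, so $X\sim G\times^PX'$. Let $R$ be the solvable radical of $P$. The semisimple group $L=P/R$ acts on $Y=X'/R$ with finite generic stabilisers.

Now specialise. The map $G\to G/P$ is locally trivial and $G/P$ is rational. So 2.1 shows that $X$ is rational over $Y$, and that $X/G_{(1)}$ is rational over $Y/L_{(1)}$. It remains to show that $Y/L_{(1)}\sim Y$.

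\smallskip\noindent
2. Let $B$ be a Borel subgroup of $L$, let $V$ be the unipotent radical of an opposite one, and put $\Gamma=L_{(1)}V$. The generic stabiliser in $L$ is \'etale of order prime to $p$, so $\Gamma$ acts generically freely on $Y$. Consider $Y^+=(Y\times L/B)/\Gamma$. The big cell in $L/B$ is a $\Gamma$-orbit with stabiliser $B_{(1)}$. Hence $Y^+\sim Y/B_{(1)}\sim Y$, since the last two varieties are rational over $Y/B$.

The generic fibre of $Y^+\to Y/\Gamma$ is the twist of $L/B$ by an $L$-torsor induced from $\Gamma$. The Frobenius image of this torsor reduces to $V^{(1)}$ and is therefore trivial. By Lemma~\ref{frob} the torsor itself is trivial. So $Y^+$ is rational over $Y/\Gamma$. By Rosenlicht's theorem the same is true of $Y/L_{(1)}$, which has the same dimension.
\end{proof}

\section{Generic stabilisers}

\para{3.1}
Let $\Pi$ be a finite or profinite group. We call a simple $\mb Q\Pi$-module {\it elementary} if it is induced from a module $X'$ for an open subgroup $\Pi'$, where either
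\begin{enumerate}[(E1)]
\item $\dim X'\le2$, or
\item $X'=(\mb Q[\Omega]/\mb Q)\otimes\varepsilon$ for a finite $\Pi'$-set $\Omega$ with $|\Omega|\ge 3$ and a character $\varepsilon\colon\Pi'\to\{\pm1\}$.
\end{enumerate}
This depends only on the image of $\Pi$. A module is {\it tame} if it is a sum of elementary ones. A simple module on which $\Pi$ acts by signed permutation matrices is induced from a line, hence elementary. Every finite irreducible subgroup of ${\rm GL}_3(\mb Q)$ is conjugate to a group of such matrices. So all modules of dimension at most $3$ are tame.

\begin{lem}\label{hull}
Let $W$ be a finite group and $X$ a tame $\mb QW$-module. There are a split torus $A$ with $W$-action and a $W$-stable subtorus $A_0$ with the following properties. We have $X(A_0)\otimes\mb Q\cong X$ and $\dim A\le2\dim X$. For large $p$, all twists of $A$ and of $A/(A_0)_{(1)}$ by $W$-torsors over fields of characteristic $p$ are rational.
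\end{lem}
\begin{proof}
Sums and induction of lattices correspond to products and Weil restrictions, which preserve rationality. So we only need to consider $X'$. In case (E1) take $A=A_0$. Tori of dimension at most $2$ are rational by \cite{Vo}.

In case (E2) let $A$ and $A_0$ have the character lattices $\mb Z[\Omega]\otimes\varepsilon$ and $(\mb Z[\Omega]/\mb Z)\otimes\varepsilon$, and twist. Then $A$ is a product of Weil restrictions of one-dimensional tori, so it is rational. Let $\Delta\subseteq A$ be the diagonal subtorus. The variety $A/(A_0)_{(1)}$ is a $\Delta$-torsor over its quotient by $\Delta$, and the $p$th multiple of this torsor is $A/A_{(1)}\cong A$. Since $\Delta$ splits over an extension of degree at most $2$ and $p$ is odd, the two torsors are generically isomorphic.
\end{proof}

For the rest of this section $k$ is any field of characteristic zero. We call a connected linear algebraic $k$-group $G$ {\it tame} if its reductive quotient satisfies two conditions. The rational character module of its central torus is a tame Galois module, and each absolutely simple factor is of type $G_2$ or of classical type, trialitarian $D_4$ being excluded. We call $G$ {\it weakly tame} if we also allow factors of type $E_8$ and arbitrary simple Galois modules of dimension at least $8$.

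Both properties pass to connected normal subgroups, quotients and extensions. They are unaffected by isogenies and by regular extensions of $k$. All groups of rank at most $3$ are tame.

\para{3.2}
The {\it index} $l(V)$ of a module $V$ for a simple group over $\bar k$ is defined by ${\rm tr}_V(x^2)=l(V)\,{\rm tr}({\rm ad}\,x)^2$. For the classical groups, $G_2$ and $E_8$, the nontrivial simple modules with $l(V)\le1$ are the adjoint modules and, up to automorphisms, the following; see \cite{AVE,El}.
$$\renewcommand{\arraystretch}{1.4}
\begin{array}{l|l|l}
\text{group}&V&l(V)\\ \hline
\SL_n&\text{standard},\ \wedge^2,\ S^2&\frac1{2n},\ \frac{n-2}{2n},\ \frac{n+2}{2n}\\
\SL_6,\ \SL_7,\ \SL_8&\wedge^3&\frac12,\ \frac57,\ \frac{15}{16}\\
\Sp_n\ (n\ge4)&\text{standard},\ \wedge^2_0&\frac1{n+2},\ \frac{n-2}{n+2}\\
\Sp_6&\wedge^3_0&\frac58\\
\Spin_n\ (n\ge5)&\text{vector}&\frac1{n-2}\\
\Spin_n\ (7\le n\le14)&\text{(half-)spin}&\frac{\dim V}{8(n-2)}\\
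G_2&7\text{-dimensional}&\frac14
\end{array}$$
We reserve the word {\it standard} for the $n$-dimensional modules of $\SL_n$ and $\Sp_n$. We need three facts.

\smallskip\noindent
(A) Put $\delta(V)=l(V)\dim V$ for nontrivial simple $V$. For standard modules $\delta$ equals $1/2$ or $n/(n+2)$. For vector modules it equals $n/(n-2)$, for the spin module of $\Spin_7$ it equals $8/5$, and for the $7$-dimensional $G_2$-module it equals $7/4$. In all other cases $\delta>2$. A nonstandard simple module of $\SL_n$ or $\Sp_n$ has $l(V)\ge1/n$.

\smallskip\noindent
(B) Suppose that $V=mV_0$ and $l(V)\le1$, where $V_0$ is simple and not adjoint, or is a sum of two simple modules interchanged by a diagram automorphism. By \cite{El}, the reductive part of the connected generic stabiliser either has rank at most $3$ or is, up to isogeny, one of the following:
\begin{itemize}
\item $\SL_j$, $\Sp_j$ or $\Spin_j$, for sums of standard or vector modules;
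\item $\SO_n$ or $\Sp_{2\lfloor n/2\rfloor}$, for $S^2$ or $\wedge^2$ of $\SL_n$;
\item a power of $\SL_2$, for $2\wedge^2$ or $\wedge^2\oplus(\wedge^2)^*$ of $\SL_n$ and for $\wedge^2_0$ of $\Sp_n$;
\item $\SL_3^2$, for $\wedge^3$ of $\SL_6$;
\item $\SL_5$, $\SL_6$, $\SL_3^2$ or $G_2^2$, for one (half-)spin module of $\Spin_{11}$, $\Spin_{12}$, $\Spin_{13}$ or $\Spin_{14}$.
\end{itemize}

\smallskip\noindent
(C) Suppose in addition that $m\ge2$ and $l(V)<1$. Then $V$ is one of the following:
\begin{itemize}
\item $m<2n$ equal standard modules of $\SL_n$, or $m<n$ pairs of dual ones;
\item $m\le n+1$ standard modules of $\Sp_n$, or $m\le n-3$ vector modules of $\Spin_n$;
\item $2\wedge^2$ for $\SL_n$, or $3\wedge^2$ for $\SL_5$;
\item at most $4,3,3,2,2$ equal (half-)spin modules of $\Spin_n$, for $n=7,9,10,11,12$ respectively;
\item twice the sum of the half-spin modules of $\Spin_8$;
\item at most three $7$-dimensional modules of $G_2$.
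\end{itemize}
By Schwarz's classification \cite{Sch}, all of these have polynomial algebras of invariants, except for $m$ equal standard modules of $\SL_n$ with $m>n+1$. The invariants of $n-2$ vector modules of $\Spin_n$ also form a polynomial algebra.

\para{3.3}
For a $G$-module $V$ we denote by $G_v$ the stabiliser of the generic point. It is a group over $k(V)$.

\begin{lem}\label{nochar}
If $k=\bar k$ and $G$ is semisimple, then $G_v^\circ$ has no nontrivial character defined over $k(V)$.
\end{lem}
\begin{proof}
Let $\chi$ be a character defined over $k(V)$. It is a composition factor of the restriction of some $G$-module $E$. Filter $E$ by the iterated invariants of the unipotent radical of $G_v^\circ$, and write a nonzero $\chi$-isotypic component of a layer as $E''/E'$.

Since $G$ is connected, $E'$ and $E''$ define equivariant rational maps from $V$ to Grassmannians. Write their Pl\"ucker coordinates as coprime polynomials. As $G$ has no characters, we obtain equivariant polynomial maps from $V$ to exterior powers of $E$. So $G_v$ acts trivially on $\det E'$ and $\det E''$. A power of $\chi$ is therefore trivial, and so is $\chi$.
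\end{proof}

\begin{prop}\label{tame}
Let $V$ be a finite dimensional $G$-module. If $G$ is tame, then so is $G_v^\circ$. The same holds with ``weakly tame'' in place of ``tame''.
\end{prop}
\begin{proof}
We use induction on $\dim G$, for all $k$ at once. The two assertions have the same proof, apart from one extra case in part~3.

\smallskip\noindent
1. By passing to the cone over an affine space, we see that the induction hypothesis also covers affine actions. We may assume that $G$ acts nontrivially on $V$. Let $\bar V$ be a smallest quotient of $V$ with nontrivial action. Its generic stabiliser has smaller dimension than $G$ and acts affinely on the generic fibre of $V\to\bar V$. So it suffices to treat $\bar V$.

Let $V_0$ be a simple submodule of $\bar V$. Then $G$ acts trivially on $\bar V/V_0$ and affinely on the generic coset of $V_0$. The unipotent radical acts on this coset by translations, and these form a submodule of $V_0$. If this submodule is $V_0$, the stabiliser maps onto the reductive quotient of $G$ with unipotent kernel, and we are done. Otherwise the reductive quotient acts on the coset and has a fixed point.

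We may thus assume that $G$ is reductive and $V$ is simple over $k$. If $G$ is not semisimple, we apply induction to its derived group $DG$ and note that $G_v/(G_v\cap DG)$ embeds in $G/DG$. So we may assume that $G$ is semisimple and simply connected, and acts with finite kernel.

Over $\bar k$ write $G=\prod G_a$ with $G_a$ simple, and decompose $V$ into simple {\it summands}. Their isomorphism classes are Galois conjugate. Let $l_a$ be the index of $V$ as a $G_a$-module. A summand $V_a\otimes V'$ contributes $l(V_a)\dim V'$ to $l_a$.

The group $G_v$ acts trivially on the normal space to the orbit of $v$, whose dual is spanned by differentials of rational invariants. So if $x=\sum x_a$ is the differential of a cocharacter of $G_v$, then
\begin{equation}\label{index}
\textstyle\sum_a(l_a-1)\,{\rm tr}({\rm ad}\,x_a)^2\le0.
\end{equation}

\smallskip\noindent
2. Suppose that $(G,V)$ is a product of smaller pairs over $\bar k$. Then it is the Weil restriction of a smaller pair, and $G_v^\circ$ is the corresponding Weil restriction of a group that is tame by induction.

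We must check that the module induced from a simple constituent $X'$ of its character module is still simple. The Galois group of $\bar k(V)$ acts on the induced module through a direct product, with one factor for each conjugate of $X'$. By Lemma~\ref{nochar}, no factor has invariants in its own conjugate. So different conjugates have no common constituent, and the induced module is simple.

From now on $(G,V)$ is indecomposable over $\bar k$.

\smallskip\noindent
3. Suppose that $G$ is absolutely simple. If $l(V)>1$, then $G_v^\circ$ is unipotent by \eqref{index}.

If $V$ is the adjoint module, then $G_v$ is a maximal torus, and the image of the Galois group contains the Weyl group. The character module is therefore simple. It is of type (E1) or (E2) for $A_n$ and $G_2$, and a signed permutation module in the other classical cases. For $E_8$ it has dimension $8$.

The remaining cases are covered by (B). There a factor $D_4$ occurs only in $\Spin_n$ acting on vector modules and in $\SL_8$ acting on $S^2$. In both cases its vector module is Galois stable, so it is not trialitarian.

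From now on every summand involves at least two of the $G_a$. We note one consequence of (A). If a summand involves two Galois conjugate factors with $l_a\le1$, then both act on it through standard modules. Indeed, the smaller tensor factor has $\delta\le1$ and so is standard. If the other one were nonstandard, it would contribute at least $1$ to its index, and a conjugate summand would make a further positive contribution.

\smallskip\noindent
4. Suppose that $l_a<1$ for some $a$. Write $G=G'\times G''$, where $G'$ is the product of the conjugates of $G_a$.

Assume first that some summand involves two factors of $G'$. Then each summand contributes at least $1/2$ to the index of each factor of $G'$ that it involves, and at least $1$ if it has a third tensor factor. So $V=\bar k^n\otimes\bar k^n$ for $\SL_n^2$ or $\Sp_n^2$. The stabiliser is $\SL_n$ or $\SL_2^{n/2}$, which is tame.

Assume now that each summand involves exactly one factor of $G'$. Then $G''\ne1$, and $(G_v\cap G')^\circ$ is tame by induction. It remains to consider the image of $G_v$ in $G''$. This is the generic stabiliser of $G''$ on $V/G'$.

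Let $V^a$ be the sum of the summands involving $G_a$. As a $G_a$-module it satisfies the assumptions of (C). If its invariants form a polynomial algebra, then $k[V]^{G'}$ is the symmetric algebra of a $G''$-module. Its field of fractions is $k(V)^{G'}$, as $G'$ is semisimple. So induction applies.

In the remaining case $V^a=\bar k^n\otimes M$ over $\bar k$, where $m=\dim M$ satisfies $n+1<m<2n$. We use a castling transform. Over its field of definition $k'$ we have $G_a=\SL_1(D)$ with $D$ central simple of degree $n$. The group $G''$ acts on $V^a$ through $\SL_1(B)$, where $B={\rm End}_D(V^a)$ has degree $m$. The common Schur index of $B$ and $D$ divides $m-n$. So $B^{\rm op}$ has a module $\tilde V^a$ of dimension $m(m-n)$, and its endomorphism algebra $\tilde D$ has degree $m-n$. Over $\bar k$ we have $\tilde V^a=\bar k^{m-n}\otimes M^*$.

A generic vector of $V^a$ determines an $n$-dimensional subspace of $M$, and a generic vector of $\tilde V^a$ determines the annihilator of such a subspace. So $V$ and $\tilde V=R_{k'/k}\tilde V^a$ dominate the same twisted product of Grassmannians, with geometrically irreducible generic fibres. In both cases the image of the stabiliser in $G''$ consists of the elements that preserve these subspaces and have determinant $1$ on each. As $m-n<n$, induction applies to $R_{k'/k}\SL_1(\tilde D)\times G''$ acting on $\tilde V$. This settles the present case.

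\smallskip\noindent
5. Now all $l_a\ge1$. By \eqref{index}, the tori of $G_v$ lie in the product of the factors with $l_a=1$. By induction we may therefore assume that all $l_a=1$.

Suppose that a summand has at least three tensor factors, the smallest of dimension $n$. The product of the other dimensions is at most $2n$. So the summand is $\bar k^2\otimes\bar k^2\otimes\bar k^2$, and each $G_a=\SL_2$ is involved in two summands. The connected stabiliser of a generic vector in either of them projects to a maximal torus of $G_a$. These two tori are independent and generic, so $G_v$ is finite.

Otherwise each summand has the form $V_b\otimes V_c$ with $n=\dim V_b\le m=\dim V_c$, and $V_b$ is standard by (A). If $G_b$ and $G_c$ are conjugate, then both modules are standard and $l_b=1$ forces $G_b=\SL_n$. If they are not conjugate, let them be involved in $i$ and $j$ summands respectively. Then
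$$i\,m\,l(V_b)=1\qquad\text{and}\qquad\delta(V_c)=m/(jn).$$
So $m\in\{n,2n\}$ if $G_b=\SL_n$, and $m=n+2$ if $G_b=\Sp_n$ with $n\ge4$. By (A) only the following possibilities remain.
\begin{enumerate}[(a)]
\item A cycle of groups $\SL_n$, with one summand for each pair of neighbours.
\item $\SL_{2n}$ joined to four groups $\SL_n$.
\item $\Spin_{n+2}$, acting through its vector module, joined to one group $\Sp_n$.
\item $\Sp_4$ joined to three groups $\SL_2$, or $\Sp_6$ joined to two groups $\Sp_4$, or $\SL_6$ joined to three groups $\Sp_4$.
\end{enumerate}
Here all special linear and symplectic groups act through standard modules.

In case (d) the stabiliser embeds in $G_c$ and has rank at most $3$. For $\SL_6$ note that a single summand already cuts its reductive part down to $\Sp_4\times\SL_2$. In case (c) the invariants of $\Spin_{n+2}$ form a polynomial algebra, and we argue as in part~4.

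In case (a) a generic vector identifies each standard module with the next one or its dual. Going round the cycle we obtain a generic endomorphism $g$ of $\bar k^n$ or a generic bilinear form on $\bar k^n$. In case (b) we obtain four generic $n$-dimensional subspaces of $\bar k^{2n}$. They can be written as the two summands of $\bar k^n\oplus\bar k^n$, the diagonal, and the graph of a generic endomorphism $g$.

When we obtain an endomorphism, $G_v^\circ$ is the centraliser of $g$ in $\SL_n$. Its nonzero weights on $\Lie G$ form a root system of type $A_{n-1}$. So the Galois group acts through a subgroup of $\mf S_n\times\{\pm1\}$. This subgroup contains $\mf S_n$, the Galois group of the characteristic polynomial of $g$. The character module is therefore elementary.

When we obtain a bilinear form, its symmetric part defines a group $\SO_n$. Its alternating part is a generic element of $\mf{so}_n$, with connected centraliser $G_v^\circ$. The Galois group preserves the set of weights on the standard modules, so it acts by signed permutations. Its image contains the Weyl group of $\SO_n$. So the character module is simple or of dimension at most $2$, and it is tame.
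\end{proof}

\section{The centre and the symmetric invariants}

\para{4.1}
From now on $\g$ is a Lie algebra over $\mb K$, and $\mc Q(\g)$ and $Q(\g)$ refer to its specialisations.

\begin{lem}\label{derived}
Put $\g'=[\g,\g]$. Then $\mc Q(\g)$ is isomorphic to a purely transcendental extension of $\mc Q(\g')$, and $Q(\g)$ to one of $Q(\g')$.
\end{lem}
\begin{proof}
Let $\mf r$ be the radical of $\g$, so that $\g=\g'+\mf r$. Let $B$ be the smallest algebraic subgroup of ${\rm Aut}(\g)$ whose Lie algebra contains ${\rm ad}\,\mf r$. It is connected and solvable, and acts trivially on $\g/\g'$.

Now specialise. The vector group $V=(\g/\g')^*$ acts on $U(\g)$ by $x\mapsto x+\nu(x)$, and this action commutes with $B$. We have $U(\g)^V=U(\g')$ by the PBW theorem. Since $V$ is unipotent, $\mc Q(\g)^V$ is the field of fractions of $Z^V$, so it lies in $\mc Q(\g')$. Conversely, an element of $\mc Q(\g')^B$ commutes with $\mf r$ and hence with $\g$. Thus $\mc Q(\g)^{V\times B}=\mc Q(\g')^B$.

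By Rosenlicht's theorem, both $\mc Q(\g)$ and $\mc Q(\g')$ are purely transcendental over this field. The same argument applies to $Q$.
\end{proof}

\para{4.2}
By Lemma~\ref{derived} we may and do assume that $\g$ is perfect. Then $\g=\Lie G$ for a group $G=L\ltimes R$ over $\mb K$, with $L$ semisimple and simply connected and $R$ unipotent. Put $n=\dim\g$ and let $r$ be the minimal dimension of a stabiliser $\g_f$, $f\in\g^*$.

Since $G$ has no characters, $\mb K(\g^*)^G$ is generated by finitely many polynomial invariants $I_1,\ldots,I_s$. Put $\pi=(I_1,\ldots,I_s)$. If $f$ is {\it regular}, that is, if $\dim\g_f=r$, then $G_f^\circ$ is commutative; see \cite{Di}, 1.11.7. There are only countably many conjugacy classes of tori in $G$. So there are a torus $H\subseteq L$ and a $G$-stable dense open set $\Omega$ of regular forms such that:
\begin{itemize}
\item the unique maximal torus of $G_f$ is conjugate to $H$ for all $f\in\Omega$;
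\item $d\pi$ has rank $r$ on $\Omega$, and the fibres of $\pi|_\Omega$ are orbits.
\end{itemize}

Let $N$ and $C$ be the normaliser and the centraliser of $H$ in $L$, and put $W=N/C$. In $G$ the normaliser is $\tilde N=NR^H$ and the centraliser is $\tilde C=CR^H$. Put $\mf c=\Lie\tilde C$ and identify $\mf c^*$ with $(\g^*)^H$. Each $f\in\Omega$ is fixed by exactly one conjugate of $H$, so
\begin{equation}\label{section}
\g^*\sim G\times^{\tilde N}\mf c^*.
\end{equation}

Fix a $W$-equivariant section of the restriction map $X(C)\otimes\mb Q\to X(H)\otimes\mb Q$. The differentials of the characters in its image span a copy of $\h^*$ in $\mf c^*$. This copy is fixed pointwise by $\tilde C$ and vanishes on the Lie algebras of unipotent subgroups of $\tilde C$. We get an $\tilde N$-stable decomposition
$$\mf c^*=\h^*\oplus E,$$
where $E$ is the annihilator of $\h$.

\para{4.3}
We need two results in characteristic zero. Every regular $f$ has a solvable polarisation $\mf p$; see \cite{Di}, 1.12.16. By Duflo's theorem (\cite{Di}, 10.3--10.4) there are central elements $z_j\in U(\g)$ such that, for all such $f$ and $\mf p$, the element $z_j$ acts by the scalar $I_j(f)$ on the module induced from the character $f+\rho$ of $\mf p$. Here $\rho=\frac12{\rm tr}\,{\rm ad}_{\g/\mf p}$.

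After specialisation $\g$ is restricted. Its $p$-centre $Z_p$ is the coordinate ring of $\g^{*(1)}$, where $x^p-x^{[p]}$ takes the value $\chi(x)^p$ at $\chi$. For $\lambda\in\h^*$ define $\lambda'\in\h^*$ by
$$\lambda'(h)^p=\lambda(h)^p-\lambda(h^{[p]})\qquad(h\in\h).$$
Then $\lambda\mapsto\lambda'$ is a $W$-equivariant \'etale isogeny $\h^*\to\h^{*(1)}$ of degree $p^{\dim H}$. Using \eqref{section} we define a rational map
$$\Theta=(\Theta_1,\pi)\colon\ \g^*\dashrightarrow\g^{*(1)}\times\A^s,\qquad
\Theta_1\big(g(\lambda+e)\big)=g(\lambda'+e),$$
where $g\in G$, $\lambda\in\h^*$ and $e\in E$.

\begin{thm}\label{duflo}
The fields $\mc Q(\g)$ and $Q(\g)$ are $K$-isomorphic.
\end{thm}
\begin{proof}
1. We first work over $\mb K$. Let $f\in\Omega\cap\mf c^*$, and let $\mf p$ be a solvable polarisation of $f$. The algebraic hull of $\mf p$ has the same derived algebra as $\mf p$, so $\mf p$ is algebraic by maximality. Write $\mf p=\mf t\oplus\mf m$, where $\mf m$ is the Lie algebra of the unipotent radical and $\mf t$ is that of a torus containing $H$. Put $\Lambda=f+\mf m^\perp$. As $\mf m$ is $H$-stable, we have $\h^*\subseteq\mf m^\perp$.

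Every $f_1\in\Lambda$ vanishes on $[\mf p,\mf p]\subseteq\mf m$. So if $f_1\in\Lambda\cap\Omega$, then $\mf p$ is a polarisation of $f_1$, and $\g_{f_1}\subseteq\mf p$. The image of $\g_{f_1}$ in $\mf p/\mf m$ is the Lie algebra of a subtorus of dimension $\dim H$. It varies algebraically with $f_1$ and has only countably many possible values. Hence it is always the image of $\h$, and $d_{f_1}I_j\in\g_{f_1}\subseteq\h+\mf m$.

By density we obtain the following for all $f_1\in\Lambda$. The value $\pi(f_1)$ depends only on $f_1|_\h$, and $z_j$ acts by $I_j(f_1)$ on the module induced from $f_1+\rho$. Both statements are polynomial identities in $f_1$, so they specialise.

\smallskip\noindent
2. Now specialise, write $f=\lambda+e$ and put $\chi=\lambda'+e\in\Lambda$. We have $x^{[p]}=0$ for $x\in\mf m$, and $\rho(x^{[p]})=\rho(x)^p$ for $x\in\mf p$. Extend a toral basis of $\h$ to one of $\mf t$. By solving Artin--Schreier equations we find $f_1\in\Lambda$ with $f_1|_\h=f|_\h$ and
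$$f_1(x)^p-f_1(x^{[p]})=\chi(x)^p\qquad(x\in\mf p).$$
Then $f_1+\rho$ is a character of the reduced enveloping algebra $U_\chi(\mf p)$. The induced $U_\chi(\g)$-module is nonzero, and $z_j$ acts on it by $I_j(f_1)=I_j(f)$.

So $\Theta(f)$ lies in the closed subvariety $\mc Z'={\rm Spec}\,Z_p[z_1,\ldots,z_s]$ of $\g^{*(1)}\times\A^s$. By 2.2 this holds for all $K$-points $f$ of $\Omega\cap\mf c^*$. The variety $\mc Z'$ is $G$-stable and irreducible of dimension $n$, and $\Theta_1$ is dominant. Hence $\Theta$ maps $\g^*$ dominantly to $\mc Z'$.

\smallskip\noindent
3. Put $F_1=\Theta_1^*K(\g^{*(1)})$ and $F_2=\Theta^*K(\mc Z')=F_1(I_1,\ldots,I_s)$. Since $\Theta$ is $G_{(1)}$-invariant, $F_2\subseteq Q(\g)$.

On the $W$-cover $(G\times^{\tilde C}E)\times\h^*$, the map $\Theta_1$ lifts to the product of a Frobenius morphism and the isogeny $\lambda\mapsto\lambda'$. Therefore $[K(\g^*):F_1]=p^n$, and all elements of $K(\g^*)^p$ are separable over $F_1$.

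The map $\Theta$ is generically injective. Indeed, suppose that two general points have the same image. They are conjugate, because $\pi$ agrees on them. We may write them as $f=\lambda+e$ and $gf$, and then $g$ fixes $\lambda'+e$. This forces $g\in\tilde N$, and then $g\in\tilde C$, since $W$ acts faithfully on $\h^*$. So $g$ fixes $\lambda$ and $e$, and $gf=f$.

Thus $K(\g^*)$ is purely inseparable over $F_2$. It follows that $F_2$ contains $K(\g^*)^p(I_1,\ldots,I_s)$. This field has degree $p^r$ over $K(\g^*)^p$, because $d\pi$ has rank $r$. By Jacobson's Galois theory, $[K(\g^*):Q(\g)]=p^{n-r}$. Hence $F_2=Q(\g)$ and $[F_2:F_1]=p^r$.

Finally, the rank of $Z$ over $Z_p$ equals that of ${\rm gr}\,Z$ over ${\rm gr}\,Z_p=S(\g)^p$. Since ${\rm gr}\,Z\subseteq S(\g)^\g$, this rank is at most $p^r$; compare \cite{PS}. So $\mc Q(\g)=K(\mc Z')\cong Q(\g)$.
\end{proof}

\section{Proof of the main theorem}

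\para{5.1}
We keep the notation of 4.2. The simple factors of $L$ that act trivially on $R$ give a semisimple direct summand of $\g$. The Zassenhaus variety of a direct sum is the product of those of the summands, and that of the semisimple summand is rational by \cite{Ta}. So we may assume that $L$ acts on $R$ with finite kernel. The weights of $H$ on $\Lie R$ then span $X=X(H)\otimes\mb Q$, whence
\begin{equation}\label{room1}
\dim R/R^H\ge\dim H.
\end{equation}
By Theorem~\ref{duflo} it remains to prove that $\g^*/G_{(1)}\sim\g^*$.

Write $L=\prod L_i$ with $L_i$ simple, and choose a maximal torus $T=\prod T_i$ containing $H$. Let $X_i$ be the image of $X(T_i)\otimes\mb Q$ in $X$. It is a $W$-submodule. For a $W$-module $Y$ write $Y=Y^t\oplus Y^b$, where $Y^t$ is tame and $Y^b$ has no elementary constituent.

\begin{prop}\label{split}
There is a set $I$ of indices such that $X^b=\bigoplus_{i\in I}X_i^b$. For each $i\in I$ the group $L_i$ has type $F_4$, $E_6$, $E_7$ or $E_8$, and $X_i^b$ is simple of dimension at least $\max(4,\dim T_i-3)$.
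\end{prop}
\begin{proof}
By \eqref{section}, the Galois group of $\mb K(\g^*)$ acts on the characters of the maximal torus of the generic stabiliser through the whole of $W$. For a set $J$ of indices, consider the kernel of $G\to\prod_{i\in J}L_i$. Its connected generic stabiliser on $\g^*$ is commutative, with rational character module $X/\sum_{i\in J}X_i$.

Let $J_1$ correspond to the factors of types $F_4$, $E_6$ and $E_7$, and $J_2$ to those of type $E_8$. Proposition~\ref{tame} for $J=J_1\cup J_2$ gives $X^b=\sum_{i\in J_1\cup J_2}X_i^b$. For $J=J_1$ it shows that all constituents of $X^b/\sum_{i\in J_1}X_i^b$ have dimension at least $8$. So from $J_2$ we need only those $i$ for which $X_i^b$ is simple of dimension $8$.

For $i\in J_1$ we have $\dim T_i\le7$, so $X_i^b$ is zero or simple of dimension at least $4$. A suitable subfamily of all these simple modules gives a direct sum.
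\end{proof}

Write $L=L_I\times L'$ with $L_I=\prod_{i\in I}L_i$. Correspondingly write $C=C_I\times C'$ and $T_I=T\cap L_I$. Let $\mf d$ be the Lie algebra of the derived group of $C_I$. Let $P_u$ be the unipotent radical of a parabolic subgroup of $L_I$ with Levi factor $C_I$.

Let $H_b\subseteq H$ be the subtorus annihilated by $X^t$. By Proposition~\ref{split}, the projection $H_b\to T_I$ has finite kernel. Put $d=\dim T_I-\dim H_b$.

For $i\in I$ the group $C\cap L_i$ has semisimple rank at most $3$, and it is a torus in type $F_4$. So $L_i$ contributes at most $21$ to $\dim\mf d$ and at most $3$ to $d$. It contributes at least $24$ to $\dim P_u$. Thus
\begin{equation}\label{room2}
\dim\mf d+d\le\dim P_u.
\end{equation}

\para{5.2}
The group $L$ acts on $\Sigma=P_u\backslash L$ by right translations. The image of $N$ in $L_I$ has identity component $C_I$, which meets $P_u$ trivially. So over $\mb K$ its generic stabiliser on $P_u\backslash L_I$ is finite and unipotent, hence trivial. In particular, $N$ acts generically freely on $\Sigma$.

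After specialisation we give the $L_i$ split $\mb F_p$-structures with split tori $T_i$. Let $\phi$ be the Frobenius endomorphism of $L$. Let $\psi$ be the endomorphism that is the identity on $L_I$ and agrees with $\phi$ on $L'$. Both preserve $C$ and every coset of $T$ in $N_L(T)$, so they preserve $N$.

For an $N$-variety $Y$ and $\theta\in\{\id,\psi,\phi\}$ put
$$\mc X_\theta(Y)=(\Sigma\times Y)/N,$$
where $N$ acts on $\Sigma$ through $\theta$. Note that $\mc X_\psi(Y)\sim\mc X_\id(Y)/L'_{(1)}$. Set
$$m=\dim H+\dim R/R^H+\dim P_u.$$

\begin{lem}\label{models}
We have $\g^*\sim\mc X_\id(E)\times\A^m$ and $\g^*/G_{(1)}\sim\mc X_\phi(E)\times\A^m$.
\end{lem}
\begin{proof}
In both statements the dimensions agree. By \eqref{section} and 2.1, both $\g^*$ and $\mc X_\id(E)$ are rational over $\Sigma/N$. This proves the first statement.

Next, $\g^*/G_{(1)}\sim(G^{(1)}\times\mf c^*)/\tilde N$. This variety is rational over its quotient by $R^{(1)}$, which is $(L^{(1)}\times\mf c^*/R^H)/N$. We claim that $(L^{(1)}\times\mf c^*)/N$ is rational over the same quotient.

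Choose an $N$-stable central series $1=R_0\subseteq R_1\subseteq\cdots\subseteq R^H$ over $\mb K$. Each map $\mf c^*/R_j\to\mf c^*/R_{j+1}$ is generically an $N$-equivariant affine bundle, since its fibres are orbits of a vector group. The generic stabiliser of $C$ on $\mf c^*/R_j$ is the image of $(CR_j)_f$, so its identity component is the product of $H$ and a unipotent group. The generic stabiliser of $N$ on $L^{(1)}\times\mf c^*/R_j$ is the Frobenius kernel of this product. As $H$ acts trivially on $\mf c^*$, the claim follows from Lemma~\ref{bundle}.

Finally, $(L^{(1)}\times\mf c^*)/N$ is rational over $\mc X_\phi(\mf c^*)$ by Rosenlicht's theorem. The latter is rational over $\mc X_\phi(E)$ by Lemma~\ref{bundle}, because $C$ acts trivially on $\h^*$.
\end{proof}

\para{5.3}
We now use some of the $m$ free variables to remove the tame part of the stabiliser. Take $A$ and $A_0$ as in Lemma~\ref{hull} for the module $X^t$. The section chosen in 4.2 gives, after clearing denominators, a $W$-equivariant homomorphism $C\to A$ which maps $H$ onto $A_0$. The kernel of $H\to A_0$ has identity component $H_b$.

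By corestriction, the $|W|$th power of this homomorphism extends to a crossed homomorphism $c_0\colon N\to A$. Put $c=c_0^{|W|}$, and let $g\in N$ act on $A$ by $a\mapsto c(g)\,g(a)$. Set
$$Y=E\times A\times\mf d.$$
All of this is defined over $\mb K$. On $E\times A$, and also on $Y$, the connected generic stabiliser of $N$ is the product of $H_b$ and a unipotent group. Put $q=\dim A+\dim\mf d$. By \eqref{room1}, \eqref{room2} and Lemma~\ref{hull},
\begin{equation}\label{room}
q+d\le m.
\end{equation}

\begin{lem}\label{add}
For $\theta=\id$ and $\theta=\phi$ we have $\mc X_\theta(Y)\sim\mc X_\theta(E)\times\A^q$.
\end{lem}
\begin{proof}
The torus $A$ acts by translations on $(\Sigma\times E\times A)/C$, with quotient $(\Sigma\times E)/C$. Its generic stabiliser is the image under $c$ of the generic stabiliser of $C$ on $\Sigma\times E$. This image is trivial for $\theta=\id$ and equals $(A_0)_{(1)}$ for $\theta=\phi$.

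Descending along $W$, we see that the generic fibre of $\mc X_\theta(E\times A)\to\mc X_\theta(E)$ is a torsor under a $W$-twist of $A$ or of $A/(A_0)_{(1)}$. It is the $|W|$th multiple of the torsor defined in the same way by $c_0$. So it is trivial, and it is rational by Lemma~\ref{hull}.

Since $H_b$ acts trivially on $\mf d$, Lemma~\ref{bundle} shows that $\mc X_\theta(Y)$ is rational over $\mc X_\theta(E\times A)$.
\end{proof}

The remaining torus $H_b$ fills up $T_I$ except for pieces of dimension at most $3$. This allows us to untwist the factor $L_I$ directly.

\begin{lem}\label{untwist}
We have $\mc X_\phi(Y)\times\A^d\sim\mc X_\psi(Y)\times\A^d$.
\end{lem}
\begin{proof}
1. Let $M$ be the normaliser of $T_I$ in $N$. Then $M^\circ=T_I\times C'$, and $M$ is generated by $M^\circ$ and elements of $N_L(T)$. So $M$ is stable under $\phi$ and $\psi$, and these induce the same endomorphism of $M/T_I$.

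Put $\mf d_0=\mf d\cap\Lie T_I$ and $Y_0=E\times A\times\mf d_0$. A generic element of $\mf d$ is regular semisimple, so $Y\sim N\times^MY_0$. Hence $\mc X_\theta(Y)\sim(\Sigma\times Y_0)/M$.

Let $F=K(\Sigma/M)$, and let $\eta\in H^1(F,M)$ be the generic fibre of $\Sigma\to\Sigma/M$. By Lemma~\ref{frob} there are classes $\xi_\phi$ and $\xi_\psi$ with $\phi(\xi_\phi)=\eta=\psi(\xi_\psi)$. The generic fibre of $\mc X_\theta(Y)$ over $\Sigma/M$ is the twist of $Y_0/\ker(\theta|_M)$ by $\xi_\theta$. Here
$$\ker(\phi|_M)=M^\circ_{(1)}\qquad\text{and}\qquad\ker(\psi|_M)=C'_{(1)}.$$

\smallskip\noindent
2. By Lemma~\ref{frob} applied to $M/T_I$, the classes $\xi_\phi$ and $\xi_\psi$ have the same image in $H^1(F,M/T_I)$. So they are represented by cocycles that differ by elements of $T_I$. As $T_I$ is central in $M^\circ$, both cocycles define the same $F$-form $M^\circ_F$.

The two twists of $E\oplus\mf d_0$ are $M^\circ_F$-modules that become isomorphic over a separable closure of $F$. By the Noether--Deuring theorem they are isomorphic over $F$. The two twists of $A$ are torsors under the same torus, through which $M^\circ_F$ acts. Both are trivial, because $c=c_0^{|W|}$.

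Thus the two twists of $Y_0$ are isomorphic to one $M^\circ_F$-variety $Y_F$. The two generic fibres are $Y_F/(M^\circ_F)_{(1)}$ and $Y_F/(C'_F)_{(1)}$.

\smallskip\noindent
3. Choose over $\mb K$ an $M$-stable subtorus $D\subseteq T_I$ complementary, up to isogeny, to the image of $H_b$. Then $\dim D=d$ and
$$\Lie M^\circ=\Lie H_b\oplus\Lie D\oplus\Lie C'.$$
The generic stabiliser of $\Lie M^\circ$ on $Y_0$ is the sum of $\Lie H_b$ and a $p$-nilpotent subalgebra. The latter lies in $\Lie C'$. Moreover $H_b$ acts trivially on $Y_0$. Hence $(D_F)_{(1)}$ acts generically freely on $Y_F/(C'_F)_{(1)}$, with quotient $Y_F/(M^\circ_F)_{(1)}$.

By Proposition~\ref{split}, the module $X(D)\otimes\mb Q$ is the direct sum of the kernels of the maps $X(T_i)\otimes\mb Q\to X_i^b$, $i\in I$. These have dimension at most $3$. By 3.1 their simple constituents have dimension at most $2$ or are induced from a line. So $D_F$ is the image of an $F$-rational torus under an isogeny whose degree does not depend on $p$. Applying Lemma~\ref{torus} to this rational torus completes the proof.
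\end{proof}

\para{5.4}
In view of 2.2, the main theorem follows from the next statement.

\begin{thm}
For the specialisations of any finite dimensional Lie algebra $\g$ over $\mb K$, the fields $\mc Q(\g)$ and $Q(\g)$ are rational.
\end{thm}
\begin{proof}
By Lemma~\ref{derived}, Theorem~\ref{duflo} and 5.1, it suffices to show that $\g^*/G_{(1)}\sim\g^*$ in the situation of this section.

The group $L'$ acts on $\mc X_\id(Y)$ by left translations. By the first paragraph of 5.2, its generic stabiliser is isomorphic to that of $N\cap L'$ on $Y$. The identity component of this stabiliser is unipotent, since $H_b\cap L'$ is finite. So Lemma~\ref{unip} gives $\mc X_\psi(Y)\sim\mc X_\id(Y)$.

By \eqref{room} we have $m-q\ge d$. Lemmas~\ref{models}, \ref{add} and \ref{untwist} now yield
\begin{align*}
\g^*/G_{(1)}&\sim\mc X_\phi(E)\times\A^m\sim\mc X_\phi(Y)\times\A^{m-q}\sim\mc X_\psi(Y)\times\A^{m-q}\\
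&\sim\mc X_\id(Y)\times\A^{m-q}\sim\mc X_\id(E)\times\A^m\sim\g^*.\qedhere
\end{align*}
\end{proof}

\end{document}
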